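\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\demph}[1]{{\sl #1}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fln}{{\mathbb F}\ell_n}
\newcommand{\Gr}{\mathit{Gr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\Fdot}{F_{\bullet}}
\newcommand{\Edot}{E_{\bullet}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}
\newcommand{\bkappa}{{\boldsymbol{\kappa}}}
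\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\btau}{{\boldsymbol{\tau}}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\w}[1]{\mathsf{#1}}

\begin{document}

\title[Schubert Galois groups via local monodromy]
{Schubert Galois groups in $\Gr(4,9)$\\ via local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Mart\'in del Campo, Sottile, and Williams showed, with the help of extensive computation, that exactly 149 essential
 Schubert problems in $\Gr(4,9)$ have a Galois group not containing the alternating group, and they determined these groups.
 We give a short proof that uses no computer and shows that all the other groups are full symmetric groups.
 It rests on a fact valid in every Grassmannian: the monodromy around a branch divisor is a product of disjoint
 transpositions, one for each solution of a smaller Schubert problem.
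 This also implies that every Schubert Galois group in $\Gr(2,n)$ and $\Gr(3,n)$ is the full symmetric group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

The study of Galois groups of enumerative problems goes back to Jordan~\cite{J1870}.
It was revived by Harris~\cite{Ha79}, who computed them as monodromy groups.
One expects such a group to be the full symmetric group on the solutions, and a problem for which this fails is called
\demph{enriched}.

For Schubert problems in the Grassmannian $\Gr(k,n)$, Vakil~\cite{Va06b} derived from his geometric Littlewood-Richardson
rule a sufficient condition for the Galois group to contain the alternating group.
He also described the first enriched Schubert problem, which is in $\Gr(4,8)$ and is due to Derksen.
Brooks, Mart\'in del Campo, and Sottile~\cite{BdCS} proved that Schubert Galois groups in $\Gr(2,n)$ contain the alternating
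group.
Sottile and White~\cite{SW} proved that those in $\Gr(3,n)$ are 2-transitive, and that exactly 14 in $\Gr(4,8)$ do not
contain the alternating group.

The classification in $\Gr(4,9)$ is due to Mart\'in del Campo, Sottile, and Williams~\cite{MSW}, building on the
thesis~\cite{Williams}.
They ran Vakil's algorithm on tens of thousands of problems, and used Gr\"obner bases to compute Frobenius elements for the
233 that it left undecided.
They then accounted for 149 essential enriched problems by seven geometric constructions, and found the Galois groups family
by family.
Three of the constructions were later unified in~\cite{SWY}, but we know of no other proof that the list is complete.

Here we prove the classification by hand, in a somewhat stronger form.
Essential problems are defined in~\eqref{Eq:essential} below, and $d(\bnu)$ is the number of solutions to a Schubert problem $\bnu$.

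\begin{theorem}\label{T:main}
 Let $\blambda$ be an essential Schubert problem in $\Gr(4,9)$.
 If $\blambda$ appears in Table~$\ref{Ta:families}$, then its Galois group is the imprimitive wreath product $S_m\wr S_f$,
 where $m=d(\bnu)$.
 Otherwise, its Galois group is the full symmetric group.

 The table contains exactly $149$ problems, all essential.
 The groups $S_2\wr S_2$, $S_3\wr S_2$, $S_5\wr S_2$, and $S_2\wr S_3$ occur $95$, $25$, $9$, and $20$ times, respectively.
\end{theorem}

\begin{table}[htb]
\caption{The essential enriched Schubert problems in $\Gr(4,9)$.}\label{Ta:families}
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|c|c|}\hline
 Family & First partitions of $\blambda$ & $\bnu$ & $f$ & Number\\\hline\hline
 I.1 & $(4,\nu^1),\ (4,\nu^2),\ \tnu^3,\ \tnu^4$ & in $\Gr(2,5)$ & 2 & 97\\\hline
 I.2 & $(4,3,\nu^1),\ \tnu^2,\ \tnu^3,\ \tnu^4$ & in $\Gr(2,4)$ & 2 & 8\\\hline
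 I.3 & $(4,\nu^1),\ (3,\nu^2),\ \tnu^3,\ \tnu^4,\ \tnu^5$ & in $\Gr(2,4)$ & 3 & 15\\\hline
 II.1& $(3,3,\nu^1_2),\ (\nu^2_1{+}1,2),\ (4,\nu^3),\ \tnu^4$ & in $\Gr(2,5)$, $\nu^1_1=2$, $\nu^2\neq0$ & 2 & 19\\\hline
 II.2& $(22),\ (22),\ (4,\nu^3),\ \tnu^4,\ \tnu^5$ & in $\Gr(2,4)$, $\nu^1,\nu^2\neq0$ & 3 & 5\\\hline
 II.3& $(332),\ (22),\ (22),\ \tnu^4$ & in $\Gr(2,4)$, $\nu^1,\nu^2,\nu^3\neq0$ & 2 & 2\\\hline
 II.4& $(422),\ (22),\ \tnu^3,\ \tnu^4$ & in $\Gr(2,4)$, $\nu^1,\nu^2\neq0$ & 2 & 3\\\hline
\end{tabular}
\end{table}

In Table~\ref{Ta:families}, $\bnu=(\nu^1,\dotsc,\nu^s)$ is a Schubert problem with $d(\bnu)>1$, listed in any order and with
zero partitions allowed.
Each row gives the first four or five partitions $\lambda^i$ of $\blambda$, and $\lambda^i=\nu^i$ for all later $i$.
We set $\tnu:=(\nu_1{+}1,\nu_2{+}1,1)$ and $(4,\nu):=(4,\nu_1,\nu_2)$, and we omit commas in explicit partitions such as $(332)$.
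Problems that differ by reordering or by zero partitions are regarded as the same.
The seven rows are the constructions of~\cite[Section~3]{MSW}, grouped into the two types found there.
That paper also reports that there are 31,806 essential problems with more than one solution.
We neither use nor recompute this total.

Our method is to examine all branch divisors at once.
The space of flags is simply connected, so the Galois group is generated by the local monodromies around these divisors.
A conormal vector to a branch divisor determines two subspaces $I\subset K$, and the solutions that collide there are those
lying between $I$ and $K$.
They are the solutions of a Schubert problem in $K/I$.
A dimension count restricts the position of $I$ and $K$ so severely that, for an essential problem in $\Gr(4,9)$, every local
monodromy is a transposition unless the problem is in Table~\ref{Ta:families}.
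When $k\leq 3$ there are no exceptions, which proves the conjecture on $\Gr(2,n)$ and $\Gr(3,n)$
in~\cite[Section~2.2]{MSW}.

Several ingredients come from elsewhere.
Recovering a singular point from a conormal vector to the discriminant is the classical idea behind projective biduality.
The Jacobian in Lemma~\ref{L:Jacobian} is described, in dual form, by Belkale, Kumar, and Ressayre~\cite[Sections~4--5]{BKR}.
Studying a linear map that obstructs transversality through the flags induced on its kernel and image is a technique from
Belkale's proof of Horn's conjecture~\cite{Belkale}.
Our dimension count is an elementary analog of Lusztig's theorem that nilpotent quiver varieties are
Lagrangian~\cite{Lusztig}.
The double count that opens the proof of Proposition~\ref{P:wreath} is an instance of the product formulas
of~\cite{DW,Ressayre}.

Section~\ref{S:background} collects standard facts and notation.
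In Section~\ref{S:local} we determine the local monodromy in any Grassmannian.
In Section~\ref{S:G49} we derive Table~\ref{Ta:families} and find the Galois groups of all seven families by one argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{S:background}

All varieties are complex, and $V=\CC^n$.

\subsection{Schubert calculus in Grassmannians}\label{SS:Schubert}
A general reference is~\cite{Fu97}.
The \demph{jumps} of a subspace $H\subset V$ with respect to a complete flag $\Fdot\in\Fln$ are the indices $j$ with
$H\cap F_j\neq H\cap F_{j-1}$.
The \demph{Schubert cell} $\Omega^\circ_\lambda\Fdot\subset\Gr(k,n)$ consists of the $k$-planes whose jumps are
$n{-}k{+}j{-}\lambda_j$ for $j=1,\dotsc,k$.
Thus $\lambda_j$ counts the non-jumps after the $j$th jump.
The cell has codimension $|\lambda|$.
Its closure, the Schubert variety $\Omega_\lambda\Fdot$, depends only on those members of $\Fdot$ that are indexed by these jumps.

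A \demph{Schubert problem} is a list $\blambda=(\lambda^1,\dotsc,\lambda^s)$ of partitions with $\sum|\lambda^i|=k(n{-}k)$.
We also write it as a product, so that $(2)(1)^4$ has five conditions.
An \demph{instance} is a point $\calF=(\Fdot^1,\dotsc,\Fdot^s)$ of $Y:=(\Fln)^s$, and its solutions are the points of
$\bigcap_i\Omega_{\lambda^i}\Fdot^i$.
By Kleiman's Theorem~\cite{K74}, Schubert cells for general flags meet transversally, and so their intersection is empty or
has the expected dimension.
A general instance therefore has a fixed number $d(\blambda)$ of solutions, all lying in the cells.
We assume throughout that $d(\blambda)>0$.

Let $\calX\subset\Gr(k,n)\times Y$ be the set of pairs $(H,\calF)$ with $H$ a solution for $\calF$, and let $\calX^\circ$ be the
open subset where $H$ lies in all the cells.
Projecting to $\Gr(k,n)$ shows that $\calX$ is irreducible of dimension $\dim Y$ and that $\calX^\circ$ is smooth.
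It also shows that $\calX\smallsetminus\calX^\circ$ is a union of irreducible divisors, each defined by adding a box to one $\lambda^i$.

We will use that {\sl for a general instance and any solution $H$, the flags induced on $H$ and on $V/H$ are general}.
Indeed, the stabilizer of $H$ may act on each flag separately without leaving $\calX^\circ$.
So any dense open invariant condition on the induced flags fails only on a proper closed subset of $\calX^\circ$, which cannot dominate $Y$.

A problem in $\Gr(4,9)$ is \demph{essential}~\cite{MSW,SW} if for all $i\neq j$,
\begin{equation}\label{Eq:essential}
 \lambda^i_1\leq 4\,,\quad \lambda^i_4=0\,,\quad \lambda^i_2+\lambda^j_3\leq4\,,\quad
 \lambda^i_1+\lambda^j_3\leq 5\,,\quad\mbox{and}\quad \lambda^i_2+\lambda^j_2\leq 5\,.
\end{equation}

In $\Gr(2,n)$ there are two familiar reductions.
In each, all solutions lie in a proper subspace of $V$, and we intersect the flags with that subspace.
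\begin{enumerate}
 \item[(R1)] If $e:=\lambda^i_2>0$, the solutions lie in $F^i_{n-e}$.
   Subtract $e$ from $n$ and from both parts of $\lambda^i$.
 \item[(R2)] If $\lambda^i=(r)$, $\lambda^j=(r')$, and $e:=r+r'-(n{-}2)>0$, the solutions lie in
   $F^i_{n-1-r}\oplus F^j_{n-1-r'}$.
   Subtract $e$ from $n$, $r$, and $r'$.
\end{enumerate}
By (R1) and Pieri's rule, a problem in $\Gr(2,n)$ with more than one solution has at least four partitions with unequal
parts.
The only such problem in $\Gr(2,4)$ is $(1)^4$, with two solutions.
Those in $\Gr(2,5)$, with their numbers of solutions, are
\begin{equation}\label{Eq:G25}
 (1)^6=5\,,\qquad (2)(1)^4=3\,,\qquad (11)(1)^4=(21)(1)^3=(2)^2(1)^2=2\,.
\end{equation}

We record the position of a chain $I\subset H\subset K\subset V$ with respect to a flag $\Fdot$ by a \demph{word} $w$ of length $n$.
Its $j$th letter is $\w a$, $\w x$, $\w y$, or $\w z$ according as the first member of the chain that jumps at $j$ is $I$, $H$, $K$, or $V$.
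The Bruhat decomposition gives an \demph{adapted basis} $e_1,\dotsc,e_n$, in which $F_j=\langle e_1,\dotsc,e_j\rangle$ and
each member of the chain is spanned by the vectors indexed by its jumps.
The flags with a given word form an orbit of the stabilizer of the chain.
Its codimension is the number of pairs of distinct letters of $w$, not necessarily adjacent, that occur in alphabetical order.
The same holds for shorter chains.

For two sets $A,B$ of letters, let $w(A|B)$ be the partition whose $j$th part counts the letters from $B$ to the right of the
$j$th letter from $A$.
An adapted basis shows that these partitions index the Schubert cells of the subquotients of the chain, for the induced flags.
For example, $w(\w{ax}|\w{yz})$ is the position of $H$ in $V$, and $w(\w x|\w y)$ is that of $H/I$ in $K/I$.

\subsection{Galois groups of branched covers}\label{SS:Galois}
The projection $\pi\colon\calX\to Y$ is a covering of degree $d(\blambda)$ over a dense Zariski open set $U$.
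Its monodromy group is the Galois group $\Gal_\blambda$~\cite{Ha79}, which is transitive because $\calX$ is irreducible.
An irreducible divisor $D\subset Y$ is a \demph{branch divisor} if a small loop around $D$ has nontrivial monodromy.
As $Y$ is smooth and simply connected, $\pi_1(U)$ is generated by conjugates of small loops around the divisors in
$Y\smallsetminus U$.
Hence {\sl $\Gal_\blambda$ is generated by conjugates of the local monodromies around the branch divisors}.

An \demph{$(i,j)$-pencil} is a curve $\PP^1\subset Y$ along which only $F^i_j$ moves.
These are the fibers of a $\PP^1$-bundle.
Say that $D$ \demph{depends on $F^i_j$} if it is not a union of such pencils.
A general $(i,j)$-pencil meets the divisors in $Y\smallsetminus U$ that depend on $F^i_j$ transversally at general points,
and it misses the rest of $Y\smallsetminus U$.
So {\sl a general $(i,j)$-pencil has nontrivial monodromy if and only if some branch divisor depends on $F^i_j$}.
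In particular, no branch divisor depends on $F^i_j$ unless $j$ is a jump for $\lambda^i$.

\begin{lemma}\label{L:normalform}
 A general point $\calF$ of a branch divisor $D$ has finitely many solutions $H$, and each $(H,\calF)$ lies in $\calX^\circ$.
 In local coordinates near $(H,\calF)$ we have $\pi(t,u)=(t^e,u)$ for some $e\geq 1$, and $D$ is the zero set of the first coordinate.
 The local monodromy has one $e$-cycle for each solution.
\end{lemma}

We call the solution $H$ \demph{ramified} if $e>1$.

\begin{proof}
 Since $\dim\pi^{-1}(D)\leq\dim D$, the fiber over $\calF$ is finite, and it consists of general points of divisors
 $R\subset\calX$ that dominate $D$.
 Suppose that such a divisor $R$ is a component of $\calX\smallsetminus\calX^\circ$, so that it is obtained by moving a jump for
 some $\lambda^i$ from $j{+}1$ to $j$.
 As $j$ is not a jump for $\lambda^i$, both $D$ and $\calX$ are stable under moving $F^i_j$.
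 Hence so is each component of $\pi^{-1}(D)$.
 But moving $F^i_j$ at a general point of $R$ returns the jump to $j{+}1$, a contradiction.
 The remaining assertions are the usual normal form of a map of manifolds at a general point of a divisor that it does not contract.
\end{proof}

The trace form identifies $T^*_{\Fdot}\Fln$ with $\frn(\Fdot):=\{\psi\mid \psi F_j\subset F_{j-1}\mbox{ for all }j\}$.
It identifies $T^*_H\Gr(k,n)$ with $\Hom(V/H,H)=\{\psi\mid\im\psi\subset H\subset\ker\psi\}$.
The intersection $N(H,\Fdot)$ of these two spaces of endomorphisms is the conormal space at $H$ to the Schubert cell containing $H$.
In an adapted basis it is spanned by the matrix units $e_l\mapsto e_j$, where $j<l$, and $j$ is a jump of $H$ while $l$ is not.

\begin{lemma}\label{L:Jacobian}
 For $(H,\calF)\in\calX^\circ$, let $\sigma\colon\bigoplus_i N(H,\Fdot^i)\to\Hom(V/H,H)$ be the sum map.
 The annihilator in $T^*_\calF Y$ of the image of $d\pi$ is $\ker\sigma$.
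 Locally on $\calX^\circ$, the Jacobian determinant of $\pi$ is a unit times $\det\sigma$.
\end{lemma}

\begin{proof}
 The conormal space to the $GL(V)$-orbit of $(H,\Fdot)$ consists of the pairs $(-\psi,\psi)$ with $\psi\in N(H,\Fdot)$.
 So the conormal space to $\calX^\circ$ in $\Gr(k,n)\times Y$ consists of the vectors $(-\sum\psi_i;\psi_1,\dotsc,\psi_s)$ with
 $\psi_i\in N(H,\Fdot^i)$.
 Thus $-\sigma$ is the matrix of partial derivatives along $\Gr(k,n)$ of local equations for $\calX^\circ$.
 Both statements follow.
\end{proof}

\subsection{Permutation groups}
The wreath product $S_m\wr S_f$ is the group of permutations preserving a partition of $mf$ points into $f$ blocks of size $m$.
The following is classical; see also~\cite[Section~2]{BBBY}.

\begin{lemma}\label{L:groups}
 Let $G$ be a transitive permutation group.
 If $G$ is generated by transpositions, then it is the full symmetric group.
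 If $G\subset S_m\wr S_f$ with $m$ prime, and $G$ contains a transposition and maps onto $S_f$, then $G=S_m\wr S_f$.
\end{lemma}

\begin{proof}
 Call two points equivalent if they are equal or their transposition lies in $G$.
 The equivalence classes all have the same size, and the transpositions in $G$ generate the product of the symmetric groups of the classes.
 This gives the first claim.
 In the second, each class lies in a block and has more than one element.
 As $m$ is prime, the classes are the blocks, and so $G\supset(S_m)^f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local monodromy of Schubert problems}\label{S:local}

Let $D$ be a branch divisor of a Schubert problem $\blambda$ in $\Gr(k,n)$, and let $\calF\in D$ be general.
Let $\psi=(\psi_1,\dotsc,\psi_s)$, with $\psi_i\in\frn(\Fdot^i)$, span the conormal line to $D$ at $\calF$.
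Define
\[
   I\ :=\ \sum_i\im\psi_i\qquad\mbox{and}\qquad K\ :=\ \bigcap_i\ker\psi_i\,.
\]
By Lemma~\ref{L:normalform}, a solution $H$ is ramified exactly when $\psi$ annihilates the image of $d\pi$ at $(H,\calF)$.
Some solution is ramified, so Lemma~\ref{L:Jacobian} shows that $\sum\psi_i=0$ and that
\begin{equation}\label{Eq:ramified}
   \mbox{a solution $H$ is ramified}\quad\Longleftrightarrow\quad I\subset H\subset K\,.
\end{equation}

Fix a ramified solution $H$.
Let $a,x,y,z$ be the dimensions of $I$, $H/I$, $K/H$, and $V/K$.
Since $\psi\neq0$, both $a$ and $z$ are positive.
Let $w^i$ be the word of $I\subset H\subset K\subset V$ with respect to $\Fdot^i$.
These \demph{words of $D$} are independent of $H$ and of the general point $\calF$.
Set
\[
   \nu^i\ :=\ w^i(\w x|\w y)\qquad\mbox{and}\qquad \kappa^i\ :=\ w^i(\w a|\w z)\,.
\]
Write $[\w{az}]=\sum|\kappa^i|$ for the total number of pairs in which an $\w a$ precedes a $\w z$ in the same word, and similarly for other letters.
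The letters $\w x$ and $\w y$ are \demph{inner}.
The \demph{level} of an inner letter, or of a gap between or beside the letters of a word, is the number of $\w a$'s to its left
plus the number of $\w z$'s to its right.

\begin{theorem}\label{T:local}
 With this notation, the following hold.
 \begin{enumerate}
  \item $\bnu$ is a Schubert problem in $\Gr(x,x{+}y)$, and the local monodromy around $D$ is a product of $d(\bnu)$ disjoint
    transpositions.
  \item We have $[\w{xz}]\geq xz$, $[\w{ay}]\geq ay$, and $a+z\leq\sum\rk\psi_i\leq[\w{az}]\leq az$.
    In particular, $a\geq2$ and $z\geq 2$.
  \item If $x+y>0$, then $\sum\rk\psi_i=a+z$.
    Moreover, every inner letter of $w^i$ has level $\rk\psi_i$, which is the least level of a gap of $w^i$.
 \end{enumerate}
\end{theorem}

\begin{example}
 Four copies of the word $\w{z\,yx\,az\,yx\,a}$ give $\bkappa=\bnu=(1)^4$ and $\blambda=(22)^4$, which is Derksen's problem in $\Gr(4,8)$.
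 Its Galois group is $S_4$, acting on the six 2-element subsets of $\{1,2,3,4\}$~\cite{Va06b}.
 A transposition of $S_4$ acts on these as a product of $d(\bnu)=2$ transpositions.\hfill$\diamond$
\end{example}

\begin{corollary}\label{C:small}
 If $k\leq 3$ or $n-k\leq 3$, then every Schubert Galois group in $\Gr(k,n)$ is the full symmetric group.
\end{corollary}

\begin{proof}
 If $d(\bnu)>1$ for a branch divisor, then $x,y\geq 2$, so that $k=a+x\geq4$ and $n-k=y+z\geq 4$.
 Hence every local monodromy is a transposition, and Lemma~\ref{L:groups} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
 Let $L:=[\w{ax}]+[\w{ay}]+[\w{xz}]+[\w{yz}]$, which is the sum of the levels of all inner letters.
 We bound $L$ from both sides.\medskip

 {\bf Step 1: A lower bound.}
 In an adapted basis, the $(j,l)$ entry of $\psi_i$ vanishes unless $j<l$ and $w^i$ has $\w a$ in position $j$ and $\w z$ in position $l$.
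 Given a gap of $w^i$, either that $\w a$ is to its left or that $\w z$ is to its right.
 So the nonzero entries lie in a set of rows and columns whose number is the level of the gap.
 Thus $\rk\psi_i$ is at most the level of every gap.
 Counting entries also gives $\rk\psi_i\leq|\kappa^i|$.
 Next, consider
 \[
    V/K\ \xrightarrow{\ (\psi_1,\dotsc,\psi_s)\ }\ \bigoplus_i\im\psi_i\ \xrightarrow{\ \mathrm{sum}\ }\ I\,.
 \]
 The first map is injective, the second is surjective, and the composition is zero.
 Hence $\sum\rk\psi_i\geq a+z$.
 As each word has $x+y$ inner letters,
 \begin{equation}\label{Eq:lower}
    L\ \geq\ (x+y)\sum\rk\psi_i\ \geq\ (x+y)(a+z)\,.
 \end{equation}

 {\bf Step 2: An upper bound.}
 Let $\Sigma$ be the variety of tuples $(I',K',\Edot^1,\dotsc,\Edot^s,\varphi_1,\dotsc,\varphi_s)$ such that $I'\subset K'$ have
 the same jumps with respect to $\Edot^i$ as $I\subset K$ have with respect to $\Fdot^i$, and
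 \[
   \varphi_i\in\frn(\Edot^i)\cap\Hom(V/K',I')\,,\qquad \sum\im\varphi_i=I'\,,\qquad \sum\varphi_i=0\,.
 \]
 If we omit the last equation, we obtain a manifold.
 It has $(x+y)(a+z)+az$ parameters for $I'\subset K'$, then $\dim Y-L-[\w{az}]$ for the flags, and then $[\w{az}]$ for the $\varphi_i$.

 The last equation imposes $az$ independent conditions at every point.
 Indeed, let an automorphism of $V$ that preserves $K'$ and is the identity on $I'$ act on the pair $(\Edot^i,\varphi_i)$ alone.
 This composes $\varphi_i$ with an arbitrary automorphism of $V/K'$.
 So the image of the differential of $\sum\varphi_i$ contains each $\Hom(V/K',\im\varphi_i)$, and these span $\Hom(V/K',I')$.
 Therefore $\Sigma$ is smooth of pure dimension
 \[
     \dim Y+(x+y)(a+z)-L\,.
 \]
 The nonzero conormal vectors at general points of $D$ form an irreducible variety of dimension $\dim Y$ that maps injectively to $\Sigma$.
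 Hence $L\leq(x+y)(a+z)$, and equality holds throughout~\eqref{Eq:lower}.
 This proves~(3).
 It also shows that these conormal vectors are dense in a connected component $\Sigma_0$ of $\Sigma$.\medskip

 {\bf Step 3: The ramified solutions.}
 The automorphisms of $V$ that preserve $I$ and $K$ and induce the identity on $I$ and on $V/K$ form a connected group.
 It commutes with every $\psi_i$ and maps onto $GL(K/I)$.
 By letting it act on each flag separately, we stay in $\Sigma_0$ and obtain arbitrary flags on $K/I$.
 Thus a general point of $\Sigma_0$ induces general flags on $K'/I'$.
 By the density in Step~2, the flags that $\calF$ induces on $K/I$ are general.

 By~\eqref{Eq:ramified} and Lemma~\ref{L:normalform}, the ramified solutions correspond to the points of the intersection of the
 cells $\Omega^\circ_{\nu^i}$ in $\Gr(x,K/I)$.
 This intersection is finite and nonempty.
 By Kleiman's Theorem, it is transverse, $\bnu$ is a Schubert problem, and there are $d(\bnu)$ ramified solutions.

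 In particular, $[\w{xy}]=xy$.
 Subtracting this from $\sum|\lambda^i|=(a+x)(y+z)$ gives
 \begin{equation}\label{Eq:total}
    [\w{xz}]+[\w{ay}]+[\w{az}]\ =\ xz+ay+az\,.
 \end{equation}
 As $H$ is an isolated solution, $H/I$ is an isolated point of an intersection of Schubert cells in $\Gr(x,V/I)$ whose
 codimensions sum to $[\w{xy}]+[\w{xz}]$.
 This sum is therefore at least $x(y+z)$, and so $[\w{xz}]\geq xz$.
 The same argument for $H$ in $\Gr(k,K)$ gives $[\w{ay}]\geq ay$.
 Then $[\w{az}]\leq az$ by~\eqref{Eq:total}.
 With Step~1 we get $a+z\leq az$, which forces $a,z\geq2$.
 This proves~(2).\medskip

 {\bf Step 4: Each ramified solution has $e=2$.}
 At $(H,\calF)$, the map $\sigma$ of Lemma~\ref{L:Jacobian} has kernel $\CC\psi$.
 Suppose that $e>2$.
 The Jacobian $et^{e-1}$ then has zero differential at $(H,\calF)$, and hence so does $\det\sigma$.
 Let $\xi$ be an endomorphism of $V$ preserving $H$, and move the single flag $\Fdot^i$ by $\exp(\epsilon\xi)$.
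 This is a path in $\calX^\circ$ along which $N(H,\Fdot^i)$ is conjugated by $\exp(\epsilon\xi)$.
 Since $\sigma$ has corank one, the vanishing of the derivative of $\det\sigma$ means that
 \[
     \xi\psi_i-\psi_i\xi\ \in\ \im\sigma\,.
 \]
 The maps that $\xi$ induces on $H$ and on $V/H$ are arbitrary and independent.
 So $\im\sigma$ contains $\Hom(V/\ker\psi_i,H)$ and $\Hom(V/H,\im\psi_i)$ for every $i$.
 It therefore contains $\Hom(V/K,H)+\Hom(V/H,I)$, which is the kernel of the natural map
 \[
     r\ \colon\ \Hom(V/H,H)\ \longrightarrow\ \Hom(K/H,H/I)\,.
 \]
 An adapted basis shows that $r$ maps $N(H,\Fdot^i)$ onto the conormal space to $\Omega^\circ_{\nu^i}$ at $H/I$.
 These conormal spaces span $\Hom(K/H,H/I)$, by the transversality in Step~3.
 Thus $\sigma$ is surjective, contradicting $\det\sigma=0$.
 Hence $e=2$, and~(1) follows from Lemma~\ref{L:normalform}.
\end{proof}

One more consequence will supply the transpositions needed in Section~\ref{SS:wreath}.

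\begin{corollary}\label{C:pencils}
 Let $\brho$ be a Schubert problem in $\Gr(2,n)$ with $d(\brho)>1$, and let $j_i$ be the first jump for $\rho^i$.
 There are at least four indices $i$ such that $\rho^i_1>\rho^i_2$ and a general $(i,j_i)$-pencil has nontrivial monodromy.
\end{corollary}

\begin{proof}
 When $\rho^i_1>\rho^i_2$, the reduction (R1) carries a general such pencil to a general pencil of the same kind.
 So we may assume that each $\rho^i$ has at most one row.
 There is a branch divisor $D$, as $\Gal_\brho$ is transitive.
 For its conormal vector, $\psi_i$ has at most one nonzero row, and $\psi_i=0$ if $\rho^i=0$.
 By Theorem~\ref{T:local}(2), $\sum\rk\psi_i\geq4$, and so at least four of the $\psi_i$ are nonzero.
 For such an index $i$, the divisor $D$ depends on some member of $\Fdot^i$, because any two flags are joined by a chain of pencils.
 That member is $F^i_{j_i}$, as no other enters into $\Omega_{\rho^i}\Fdot^i$.
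\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enriched Schubert problems in $\Gr(4,9)$}\label{S:G49}

Table~\ref{Ta:words} attaches a word to each partition of a problem in Table~\ref{Ta:families}.
Use its first column when $\bnu$ is in $\Gr(2,5)$ and its second when $\bnu$ is in $\Gr(2,4)$.
The symbol $u$ is the string of inner letters for which $w(\w x|\w y)=\nu$.

\begin{table}[htb]
\caption{Words and their partitions.}\label{Ta:words}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l||c|c|c|}\hline
 $w$ for $z=2$ & $w$ for $z=3$ & $\lambda=w(\w{ax}|\w{yz})$ & $\tau=w(\w a|\w x)$ & $\mu=w(\w a|\w{xyz})$\\\hline\hline
 $\w{zz}\,u\,\w{aa}$          & $\w{zzz}\,u\,\w{aa}$          & $\nu$              & $0$    & $0$\\\hline
 $\w z\,u\,\w{az\,a}$         & $\w{zz}\,u\,\w{az\,a}$        & $\tnu$             & $0$    & $(1)$\\\hline
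 $\w{z\,az}\,u\,\w a$         & $\w{z\,az\,z}\,u\,\w a$       & $(4,\nu)$          & $(2)$  & $(6)$\\\hline
 $\w z\,u\,\w{az\,yx\,a}$     & $\w{zz\,yx\,az\,yx\,a}$       & $(\nu_1{+}1,2)$    & $(1)$  & $(3)$\\\hline
 $\w{z\,yx\,az}\,u\,\w a$     &                               & $(3,3,\nu_2)$      & $(1)$  & $(4)$\\\hline
                              & $\w{zz\,az}\,u\,\w a$         & $(3,\nu)$          & $(2)$  & $(5)$\\\hline
                              & $\w{z\,az\,az}\,u$            & $(4,3,\nu)$        & $(22)$ & $(65)$\\\hline
                              & $\w{z\,az\,yx\,az\,yx}$       & $(422)$            & $(21)$ & $(63)$\\\hline
                              & $\w{z\,yx\,az\,az\,yx}$       & $(332)$            & $(11)$ & $(43)$\\\hline
\end{tabular}
\end{table}

By~\eqref{Eq:G25}, the partitions $\lambda$ that occur in the nine rows of Table~\ref{Ta:words} are
\begin{gather*}
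 \{0,1,2,11,21\},\quad \{111,211,311,221,321\},\quad \{4,41,42,411,421\},\\
 \{22,32\},\quad \{33,331\},\quad \{3,31\},\quad \{43,431\},\quad \{422\},\quad \{332\}.
\end{gather*}
These sets are disjoint.
Consequently {\sl a problem $\blambda$ in Table~$\ref{Ta:families}$ determines its family, and then each $\lambda^i$ determines $\nu^i$ and its word}.

\subsection{Completeness of the list}\label{SS:list}

\begin{proposition}\label{P:list}
 Let $\blambda$ be an essential Schubert problem in $\Gr(4,9)$ with a branch divisor $D$ whose local monodromy is not a transposition.
 Then $\blambda$ appears in Table~$\ref{Ta:families}$, and the words of $D$ are those given by Table~$\ref{Ta:words}$.
\end{proposition}

\begin{proof}
 By Theorem~\ref{T:local}, $d(\bnu)>1$, so $a,x,y,z$ are all at least 2.
 Thus $a=x=2$, and $(y,z)$ is $(3,2)$ or $(2,3)$.
 The theorem also gives
 \[
    \sum\rk\psi_i\ =\ z+2\qquad\mbox{and}\qquad \sum\bigl(|\kappa^i|-\rk\psi_i\bigr)\ \leq\ z-2\,.
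 \]
 Here $\rk\psi_i$ is the least level of a gap of $w^i$.
 This is $0$ if $\kappa^i=0$, it is $1$ if $\kappa^i$ is a single row or column, and it is $2$ otherwise.
 So $\bkappa=(1)^4$ when $z=2$.
 When $z=3$, $\bkappa$ is one of $(1)^5$, $(2)(1)^4$, $(11)(1)^4$, or $(21)(1)^3$.

 The partition $\kappa^i$ determines the subword of $w^i$ in $\w a$ and $\w z$.
 We display these subwords for $z=3$, with a star at each gap of least level.
 For $z=2$, delete an initial $\w z$ from the first two.
 \[
  \begin{array}{c|c|c|c|c}
   0&(1)&(2)&(11)&(21)\\\hline
   \ \w{zzz}{*}\w{aa}\ &\ \w{zz}{*}\w{az}{*}\w a\ &\ \w{z\,az\,z}{*}\w a\ &\ \w{zz}{*}\w{aaz}\ &\ \w z{*}\w{az}{*}\w{az}{*}\ \rule{0pt}{12pt}
  \end{array}
 \]
 Inner letters occur only at the stars.
 As $\lambda^i_4=0$, no word ends in $\w z$, which excludes $\kappa^i=(11)$.

 The words then contain $z+2$ consecutive pairs $\w{az}$ in all, which we call \demph{cuts}.
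 For each cut, let $p$ be the number of $\w x$'s to its left and $q$ the number of $\w y$'s to its right.
 If the cut lies in $w^i$, then $\nu^i$ contains a rectangle with $p$ rows and $q$ columns.
 Summing over all cuts, Theorem~\ref{T:local}(2) gives
 \begin{equation}\label{Eq:cuts}
     \sum p\ =\ [\w{xz}]\ \geq\ 2z\qquad\mbox{and}\qquad \sum q\ =\ [\w{ay}]\ \geq\ 2y\,.
 \end{equation}
 By~\eqref{Eq:total}, both are equalities exactly when $\sum|\kappa^i|=2z$.\medskip

 {\bf Case $z=2$.}
 There are four cuts, in four different words, with $\sum p=4$ and $\sum q=6$.
 A word with a cut $(p,q)$ has
 \[
    \lambda^i\ =\ (\nu^i_1{+}1,\dotsc,\nu^i_p{+}1,\ q{+}1,\ \nu^i_{p+1},\dotsc)\,.
 \]
 The problem $\bnu$ is listed in~\eqref{Eq:G25}.
 So $\nu^i\subset(21)$, and each cut has $p+q\leq 3$.
 As the total is 10, at least two cuts have $p+q=3$.

 Suppose that $w^i$ has the cut $(2,1)$.
 Then $\nu^i\supset(11)$, and every other partition of $\bnu$ has at most one box.
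 A second cut with $p+q=3$, say in $w^j$, must then be $(0,3)$.
 This gives $\lambda^j_1+\lambda^i_3=4+2$, contrary to~\eqref{Eq:essential}.
 Hence $p=2$ implies $q=0$.
 Likewise the cut $(1,2)$ occurs at most once, as it gives $\lambda^i_2=3$.

 The four values of $p$ are $0022$, $0112$, or $1111$.
 The corresponding upper bounds for $\sum q$ are $3{+}3{+}0{+}0$, $3{+}2{+}1{+}0$, and $2{+}1{+}1{+}1$.
 The last is too small, and the first two must be attained.
 They give families I.1 and II.1.\medskip

 {\bf Case $z=3$.}
 Now $\bnu=(1)^4$, so each of the five cuts has $pq\leq 1$, and hence $p+q\leq2$.
 By~\eqref{Eq:cuts}, each has $p+q=2$, and $\sum p=6=\sum|\kappa^i|$.
 This excludes $\bkappa=(1)^5$.
 The five values of $p$ are $00222$, $01122$, or $11112$.
 A cut with $p=0$ precedes all inner letters of its word, one with $p=2$ follows them all, and one with $p=1$ splits them as $\w{yx}$, $\w{yx}$.

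 Suppose that $\bkappa=(2)(1)^4$.
 The word for $(2)$ has $p=0$, which leaves $0222$ or $1122$ for the other cuts.
 These are families I.3 and II.2.

 Suppose that $\bkappa=(21)(1)^3$, with $\kappa^1=(21)$.
 The two cuts of $w^1$ have $p\leq 1$, as $w^1$ does not end in $\w z$.
 Listing these two values first, the possibilities are
 \[
     00|222\,,\qquad 11|112\,,\qquad 01|122\,,\qquad\mbox{and}\qquad 11|022\,.
 \]
 The first three are families I.2, II.3, and II.4.
 In the fourth, we may take $w^1=\w{z\,yx\,az\,az\,yx}$ and $w^2=\w{zz\,az}\,u\,\w a$.
 Then $I\subset F^1_6$ and $I\cap F^2_3\neq 0$, so $D$ is the divisor on which $F^1_6\cap F^2_3\neq0$.
 This involves only two flags, and so only $\psi_1$ and $\psi_2$ can be nonzero.
 But four of the $\psi_i$ have positive rank, so this case does not occur.
\end{proof}

\begin{remark}
 In $\Gr(4,8)$ the same argument gives four cuts with $p+q=2$ and $\sum p=4$.
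 The patterns $0022$, $0112$, and $1111$ yield $9$, $4$, and $1$ problems, in agreement with the 14 of~\cite{SW}.\hfill$\diamond$
\end{remark}

\subsection{Fibrations and their Galois groups}\label{SS:wreath}

\begin{proposition}\label{P:wreath}
 Every problem $\blambda$ in Table~$\ref{Ta:families}$ has Galois group $S_m\wr S_f$, where $m=d(\bnu)$.
\end{proposition}

\begin{proof}
 Let $w^1,\dotsc,w^s$ be the words that Table~\ref{Ta:words} attaches to $\blambda$.
 As above, their consecutive pairs $\w{az}$ are called cuts, and $p$ counts the $\w x$'s to the left of a cut.
 Set
 \[
    \tau^i:=w^i(\w a|\w x)\,,\qquad \mu^i:=w^i(\w a|\w{xyz})\,,\qquad\mbox{and}\qquad \rho^i:=w^i(\w x|\w{yz})\,.
 \]

 {\bf Three smaller problems.}
 We read $\btau$ and $\bmu$ from Table~\ref{Ta:words}.
 They are Schubert problems in $\Gr(2,4)$ and $\Gr(2,9)$.
 \[
  \begin{array}{l|l|l}
    &\btau&\bmu\\\hline
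   \mbox{I.1}&(2)^2&(6)^2(1)^2\rule{0pt}{12pt}\\
   \mbox{I.2}&(22)&(65)(1)^3\\
   \mbox{I.3}&(2)^2&(6)(5)(1)^3\\
   &&
  \end{array}
  \qquad\qquad
  \begin{array}{l|l|l}
    &\btau&\bmu\\\hline
   \mbox{II.1}&(2)(1)^2&(6)(4)(3)(1)\rule{0pt}{12pt}\\
   \mbox{II.2}&(2)(1)^2&(6)(3)^2(1)^2\\
   \mbox{II.3}&(11)(1)^2&(43)(3)^2(1)\\
   \mbox{II.4}&(21)(1)&(63)(3)(1)^2
  \end{array}
 \]
 In every case $d(\btau)=1$.
 The reductions (R1) and (R2) take $\bmu$ to $(2)(1)^4$ in families I.3 and II.2, and to $(1)^4$ in the others.
 Thus $d(\bmu)=f$.

 The partition $\rho^i$ is obtained from $\nu^i$ by adding, for each cut of $w^i$, a box to each of the first $p$ rows.
 So $\brho$ is a Schubert problem in $\Gr(2,7)$.
 In type I, every $p$ is $0$ or $2$, and deleting the added columns as in (R1) recovers $\bnu$.
 In type II with $\bnu=(2)(1)^4$, (R1) takes $\brho$ to $(3)(2)(1)^3$, and (R2) takes this to $(2)(1)^4$.
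 In the other cases of type II, $d(\bnu)=2$ and (R1) gives $(3)^2(1)^2$, $(3)(2)^2(1)$, or $(2)^2(1)^2$, each of which (R2) reduces to $(1)^4$.
 Thus $d(\brho)=m$, which is one of the primes $2,3,5$.\medskip

 {\bf The fibration.}
 Let $\calF$ be a general instance.
 Consider the pairs $I\subset H$ such that, for each $i$, the jumps of $I$ are the positions of $\w a$ in $w^i$, and the
 jumps of $H$ are the positions of $\w a$ and $\w x$.
 We count them in two ways, using that the induced flags are general (Section~\ref{SS:Schubert}).
 Such a pair consists of a solution $H$ to $\blambda$ and a solution $I$ to $\btau$ in $H$, and there is exactly one $I$ for each $H$.
 It also consists of one of the $f$ solutions $I$ to $\bmu$ and one of the $m$ solutions $H/I$ to $\brho$ in $V/I$.

 Thus $H\mapsto I$ fibers the solutions of $\blambda$ over those of $\bmu$, with fibers the solutions of instances of $\brho$.
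 As we saw, base and fiber reduce to problems in $\Gr(2,4)$ or $\Gr(2,5)$.
 This map commutes with monodromy.
 So $\Gal_\blambda$ is a subgroup of $S_m\wr S_f$ that maps onto $\Gal_\bmu$, and $\Gal_\bmu=S_f$ by Corollary~\ref{C:small}.
 By Lemma~\ref{L:groups}, it remains to find a transposition.\medskip

 {\bf A transposition.}
 At most three of the words have a cut with $p=1$.
 So among the indices that Corollary~\ref{C:pencils} provides for $\brho$, there is an $i$ such that $w^i$ has no such cut.
 Only $\w y$'s lie between the two $\w x$'s of $w^i$, and there is at least one because $\rho^i_1>\rho^i_2$.
 Hence if the first $\w x$ is in position $j$, then there is a $\w y$ in position $j{+}1$.

 Consider the $(i,j)$-pencil through $\calF$, and let $I$ be a solution to $\bmu$.
 Neither $j$ nor $j{+}1$ is a jump of $I$.
 So $I$ remains a solution along the pencil, and the flags induced on $V/I$ trace out a general pencil of the kind in Corollary~\ref{C:pencils}.
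 Its monodromy permutes the solutions $H$ over $I$ nontrivially.
 Therefore some branch divisor $D$ of $\blambda$ depends on $F^i_j$.

 At a general point, $D$ is transverse to the $(i,j)$-pencil.
 The tangent direction of that pencil is the matrix unit $e_j\mapsto e_{j+1}$, so the $(j,j{+}1)$ entry of $\psi_i$ is nonzero.
 Thus the $i$th word of $D$ has $\w{az}$ in positions $j,j{+}1$, where $w^i$ has $\w{xy}$.
 By Proposition~\ref{P:list}, which applies because $\blambda$ is essential (Lemma~\ref{L:count} below), the local monodromy
 around $D$ is a transposition.
\end{proof}

\subsection{Counting the problems}

\begin{lemma}\label{L:count}
 The problems in Table~$\ref{Ta:families}$ are essential, and each family has the stated number of members.
 The values $m=2,3,5$ occur $67$, $21$, and $9$ times in family {\rm I.1}, and $m=2,3$ occur $15$ and $4$ times in family {\rm II.1}.
\end{lemma}

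\begin{proof}
 In families II.3 and II.4, one partition lies in $(432)$ and the others lie in $(221)$.
 In the remaining families, one lies in $(431)$ and the others lie in $(421)$.
 Either way,~\eqref{Eq:essential} holds.

 Two orderings of $\bnu$ give the same problem exactly when they differ by permuting entries that use the same row of Table~\ref{Ta:words}.
 In family I.1 we therefore choose two unordered pairs $\{\nu^1,\nu^2\}$ and $\{\nu^3,\nu^4\}$.
 For $(1)^6$, each pair has zero, one, or two boxes, giving 9 problems.
 Each of $(2)(1)^4$ and $(11)(1)^4$ gives $9+6+6=21$, according as its large partition lies in neither pair, the first, or the second.
 In the same way, $(21)(1)^3$ gives $8+6+6=20$.
 For $(2)^2(1)^2$, there are 6 problems with no $(2)$ in a pair, $2\cdot5$ with one, $2\cdot 3$ with both in the same pair, and 4 with
 one in each, for 26 in all.
 The total is $9+21+21+20+26=97$.

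 In family II.1, $(\nu^1,\nu^2)$ is $((2),(1))$, $((21),(1))$, or $((2),(2))$, and it remains to choose $(\nu^3,\nu^4)$.
 There are 4 choices for $(2)(1)^4$ and 4 for $(21)(1)^3$.
 For $(2)^2(1)^2$ there are 4 when $\nu^2=(2)$ and $3^2-2=7$ when $\nu^2=(1)$.
 The total is 19.

 In the other families $\bnu=(1)^4$, and we choose how many of its four boxes go to each kind of displayed partition.
 Families I.2, I.3, II.2, II.3, and II.4 thus have $2\cdot4=8$, $2\cdot2\cdot4-1=15$, $2\cdot3-1=5$, $2$, and $3$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 If $\blambda$ is essential and not in Table~\ref{Ta:families}, then $\Gal_\blambda$ is generated by transpositions, by Proposition~\ref{P:list}.
 It is then the full symmetric group, by Lemma~\ref{L:groups}.
 Proposition~\ref{P:wreath} gives the groups of the problems in the table.
 By Lemma~\ref{L:count}, $S_2\wr S_2$ occurs $67+8+15+2+3=95$ times, $S_3\wr S_2$ occurs $21+4=25$ times, $S_5\wr S_2$ occurs 9
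 times, and $S_2\wr S_3$ occurs $15+5=20$ times.
 These sum to 149.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
We derived the classification of Schubert Galois groups in $\Gr(4,9)$ from the conormal vectors of branch divisors.
The seven constructions of~\cite{MSW} appear as the ways to place four or five cuts in the words of a problem in $\Gr(2,5)$ or $\Gr(2,4)$.
Theorem~\ref{T:local} holds in every Grassmannian, where it gives a combinatorial condition that each enriched problem must satisfy.
The case discarded at the end of the proof of Proposition~\ref{P:list} shows that words satisfying this condition need not come from a branch divisor.
Deciding which ones do would be a natural next step in classifying enriched Schubert problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
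\begin{thebibliography}{99}

\bibitem{BBBY}
J.~Barnhart, T.~Brysiewicz, M.~Burr, and T.~Yahl, \emph{Restricted monodromy containing transpositions}, 2026,
{\tt arXiv:2609.23238}.

\bibitem{Belkale}
P.~Belkale, \emph{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. \textbf{15} (2006), 133--173.

\bibitem{BKR}
P.~Belkale, S.~Kumar, and N.~Ressayre, \emph{A generalization of Fulton's conjecture for arbitrary groups},
Math. Ann. \textbf{354} (2012), 401--425.

\bibitem{BdCS}
C.~J. Brooks, A.~Mart\'in del Campo, and F.~Sottile, \emph{Galois groups of Schubert problems of lines are at least
alternating}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4183--4206.

\bibitem{DW}
H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier \textbf{61} (2011), 1061--1131.

\bibitem{Fu97}
W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts, vol.~35, Cambridge University Press, 1997.

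\bibitem{Ha79}
J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem{J1870}
C.~Jordan, \emph{Trait\'e des substitutions et des \'equations alg\'ebriques}, Gauthier-Villars, Paris, 1870.

\bibitem{K74}
S.~L. Kleiman, \emph{The transversality of a general translate}, Compos. Math. \textbf{28} (1974), 287--297.

\bibitem{Lusztig}
G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{MSW}
A.~Mart\'in del Campo, F.~Sottile, and R.~L. Williams, \emph{Classification of Schubert Galois groups in $\Gr(4,9)$},
Arnold Math. J., {\tt doi:10.1007/s40598-022-00221-2}, {\tt arXiv:1902.06809}.

\bibitem{Ressayre}
N.~Ressayre, \emph{Multiplicative formulas in cohomology of $G/P$ and in quiver representations}, 2008, {\tt arXiv:0812.2122}.

\bibitem{SW}
F.~Sottile and J.~White, \emph{Double transitivity of Galois groups in Schubert calculus of Grassmannians},
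Algebr. Geom. \textbf{2} (2015), 422--445.

\bibitem{SWY}
F.~Sottile, R.~Williams, and L.~Ying, \emph{Galois groups of composed Schubert problems}, Facets of algebraic geometry, Vol.~II,
London Math. Soc. Lecture Note Ser., vol.~473, Cambridge University Press, 2022, pp.~336--366.

\bibitem{Va06b}
R.~Vakil, \emph{Schubert induction}, Ann. of Math. (2) \textbf{164} (2006), 489--512.

\bibitem{Williams}
R.~L. Williams, \emph{Restrictions on Galois groups of Schubert problems}, Ph.D. thesis, Texas A\&M University, 2017,
{\tt arXiv:1708.02327}.

\end{thebibliography}
\end{document}
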